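\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{Cor}{Corollary}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{q}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{uremark}{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\col}{Col}
\newcommand\s{\subseteq}
\newcommand\zfc{\textsf{\textup{ZFC}}}
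\newcommand\mm{\textsf{\textup{MM}}}
\newcommand\cat{{}^\smallfrown}

\title{Splitting an arbitrary reflecting stationary set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove in \zfc\ that every set that reflects stationarily often splits into infinitely many pieces that reflect simultaneously stationarily often. This answers a question of Levine and Rinot. If the reflection points have cofinality greater than $\theta$, where $\theta$ is regular and not J\'onsson, then $\theta$ pieces can be obtained. The strict inequality cannot be relaxed: relative to a supercompact cardinal, it is consistent that no $\aleph_1$ many pairwise disjoint subsets of $\omega_2$ have stationarily many common reflection points.
\end{abstract}
\maketitle

\section{Introduction}
By Solovay's theorem \cite{Sol}, each stationary subset of a regular uncountable cardinal $\kappa$ is the union of $\kappa$ many pairwise disjoint stationary sets. The theorem gives no information about where the pieces reflect. For $S\s\kappa$, the \emph{trace} of $S$ is
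$$\Tr(S):=\{\alpha<\kappa\mid\cf(\alpha)>\omega\text{ and }S\cap\alpha\text{ is stationary in }\alpha\}.$$
Levine and Rinot raised the following problem.

\begin{q}[{\cite[Question~1.1]{LR}}]\label{q1}
Let $S\s\kappa$ have a stationary trace. Is there a partition of $S$ whose pieces have stationarily many common reflection points? How many pieces may such a partition have?
\end{q}

\begin{uremark}
An ordinal of uncountable cofinality $\nu$ has at most $\nu$ pairwise disjoint stationary subsets. So $\theta$ pieces can reflect together only at points of cofinality at least $\theta$.
\end{uremark}

\begin{definition}[\cite{LR}]
For $S,T\s\kappa$, we write $\Pi(S,\theta,T)$ if $S$ has a partition $\langle S_i\mid i<\theta\rangle$ for which $T\cap\bigcap_{i<\theta}\Tr(S_i)$ is stationary in $\kappa$.
\end{definition}

The main theorem of \cite{LR} gives the following instances, for infinite cardinals $\mu<\theta<\lambda$ with $\mu$ and $\theta$ regular:
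\begin{itemize}
\item[(i)] $\Pi(\lambda,\theta,\lambda)$ and $\Pi(\lambda^+,\lambda,\lambda^+)$, for $\lambda$ inaccessible;
\item[(ii)] $\Pi(E^{\lambda^+}_\mu,\theta,E^{\lambda^+}_\theta)$, for $\lambda$ regular;
\item[(iii)] $\Pi(E^{\lambda^+}_\mu,\theta,E^{\lambda^+}_\theta)$, provided that $2^\theta\le\lambda$ and $\theta\neq\cf(\lambda)$;
\item[(iv)] $\Pi(E^{\lambda^+}_\mu,\theta,E^{\lambda^+}_{\le\theta^{+3}})$, for $\lambda$ singular.
\end{itemize}
In each of these, the set to be split is specified by cofinalities alone. The results of \cite{LR} on other sets require the reflection points to be good for a scale, or to satisfy a form of strong non-reflection.

More recently, Todorcevic and Zhang \cite{TZ1} constructed a colouring $c:[\kappa]^2\to\omega$ that takes all colours on any two sets of order-type $\omega_1$ that are stationary in their common supremum. They do not discuss Question~\ref{q1}, but a pressing-down argument derives from their theorem that $\Pi(S,\aleph_0,T)$ holds for every stationary $T\s\Tr(S)\cap E^\kappa_{\omega_1}$.

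Our first theorem applies to every $\kappa$ and every $S$, and produces any regular number of pieces.

\begin{thma}
Suppose that $\theta<\kappa$ are infinite regular cardinals, $S\s\kappa$, and $T$ is a stationary subset of $\Tr(S)\cap E^\kappa_{>\theta}$. Then each of the following implies $\Pi(S,\theta,T)$:
\begin{enumerate}
\item $\theta$ is not a J\'onsson cardinal;
\item $T\cap E^\kappa_{>\theta^+}$ is stationary;
\item $T$ has a stationary subset in the approachability ideal $I[\kappa]$;
\item $2^\theta<\kappa$.
\end{enumerate}
\end{thma}

Clause~(1) covers $\aleph_0$ and all successors of regular cardinals. If $0^\sharp$ does not exist, then it covers every regular $\theta$ (see \cite{Kan}). We in fact prove a simultaneous version, Theorem~\ref{refine}, in which $\theta$ given sets are shrunk to be pairwise disjoint.

The proof uses neither scales nor Ulam matrices. It belongs to Todorcevic's method of oscillation \cite[Chapter~8]{Walks} (see also \cite{TZ1,TZ2}), and it borrows from \cite{Tod94} the use of an extra coordinate to discard an uncontrolled initial segment. Instead of counting the alternations between two clubs $C_\beta$ and $C_\eta$, we record \emph{which} gaps of $C_\eta$ are visited by $C_\beta$. This record can be made equal to any finite subset of a certain unbounded subset of $\theta$, and a J\'onsson function then converts it into $\theta$ colours. Splitting positive sets by fixing one parameter of a colouring is the theme of \cite{IR1,IR2}. The additional difficulty here is that one partition has to serve the nonstationary ideals of stationarily many different ordinals.

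\begin{Cor}
\begin{enumerate}
\item For every $S\s\kappa$ and every stationary $T\s\Tr(S)$, $\Pi(S,\aleph_0,T)$ holds.
\item If $\mu\le\theta$ are infinite regular cardinals and $\theta^{++}<\kappa$, then $\Pi(E^\kappa_\mu,\theta,E^\kappa_{\theta^+})$ holds.
\item For every infinite cardinal $\theta$, every $S\s\kappa$ and every stationary $T\s\Tr(S)\cap E^\kappa_{>\theta^{++}}$, $\Pi(S,\theta,T)$ holds.
\end{enumerate}
\end{Cor}

The first clause answers the first half of Question~\ref{q1}. The second replaces $\theta^{+3}$ by $\theta^+$ in~(iv), and does not require $\kappa$ to be the successor of a singular cardinal.

In view of the remark above, the best conceivable answer to the second half of Question~\ref{q1} would be Theorem~A with $E^\kappa_{\ge\theta}$ in place of $E^\kappa_{>\theta}$. This is not provable, even for $S=T=\kappa=\omega_2$.

\begin{thmb}
Assume Martin's Maximum. Then there is a forcing extension, with no new $\omega_1$-sequences of ordinals, in which $\Pi(S,\aleph_1,T)$ fails for all $S,T\s\omega_2$.
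\end{thmb}

Thus, at $\omega_2$, every set with a stationary trace splits into $\aleph_0$ simultaneously reflecting pieces, and consistently none splits into $\aleph_1$. It also follows that (ii) does not extend to $\theta=\lambda$, and that the second half of (i) does not extend to all regular $\lambda$. Some large cardinal assumption is needed for Theorem~B: by \cite[Remark~3.9]{LR}, its conclusion refutes $\square_{\omega_1}$, so that $\omega_2$ is Mahlo in $L$.

Theorem~A does not subsume (ii) and (iii), which concern points of cofinality exactly $\theta$. Proposition~\ref{smallcof} removes the arithmetic hypothesis from (iii) when $\theta<\cf(\lambda)$. The cases we leave open are listed in Remark~\ref{open}.

\subsection*{Notation and conventions}
Throughout, $\kappa$ is a regular uncountable cardinal. For an ordinal $\alpha$, let $E^\alpha_\theta:=\{\beta<\alpha\mid\cf(\beta)=\theta\}$, and define $E^\alpha_{>\theta}$, $E^\alpha_{\ge\theta}$ and $E^\alpha_{\le\theta}$ analogously. For a set of ordinals $a$, $\acc^+(a)$ is the set of nonzero $\beta<\sup(a)$ with $\sup(a\cap\beta)=\beta$, and $\acc(a):=a\cap\acc^+(a)$. If $\cf(\alpha)>\omega$, then the nonstationary ideal on $\alpha$ is $\cf(\alpha)$-complete, and every regressive function on a stationary subset of $\alpha$ is bounded below $\alpha$ on a stationary set. We use both facts freely. In forcing, $q\le p$ means that $q$ is stronger than $p$.

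\section{Colourings, approachability and scales}
This section collects the results from the literature that are used in Section~\ref{secA}.

\begin{definition}
A function $F:[\theta]^{<\omega}\to\theta$ is a \emph{J\'onsson function} if it maps $[I]^{<\omega}$ onto $\theta$ for every $I\in[\theta]^\theta$. An infinite cardinal is \emph{J\'onsson} if it carries no such function.
\end{definition}

The map $u\mapsto|u|$ shows that $\aleph_0$ is not J\'onsson. The next fact, due to Shelah and to Moore, is given a uniform proof in \cite{RT}.

\begin{fact}\label{rect}
For every infinite regular $\theta$, there is $c:[\theta^+]^2\to\theta^+$ such that, for all cofinal $A,B\s\theta^+$ and every $\tau<\theta^+$, there are $\zeta\in A$ and $j\in B$ with $\zeta<j$ and $c(\zeta,j)=\tau$.
\end{fact}

In particular, the successor of a regular cardinal is not J\'onsson. We shall also need the following consequence.

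\begin{cor}\label{onto}
Let $\theta$ and $c$ be as in Fact~\ref{rect}, and let $\langle x_i\mid i<\theta\rangle$ be a sequence of cofinal subsets of $\theta^+$. Then there is $\zeta<\theta^+$ such that, for every $i<\theta$, some $j\in x_i$ above $\zeta$ satisfies $c(\zeta,j)=i$.
\end{cor}
\begin{proof}
For each $i<\theta$, the set of $\zeta$ that fail for $i$ is bounded in $\theta^+$.
\end{proof}

\begin{definition}
A set $T\s\kappa$ is in $I[\kappa]$ if there is a sequence $\langle a_\xi\mid\xi<\kappa\rangle$ of bounded subsets of $\kappa$ with the following property. All but nonstationarily many $\alpha\in T$ are singular and have a cofinal subset $A_\alpha$ of order-type $\cf(\alpha)$ whose proper initial segments all belong to $\{a_\xi\mid\xi<\alpha\}$.
\end{definition}

\begin{fact}[Shelah \cite{Sh420}; see {\cite[\S3]{Eis}}]\label{approach}
If $\nu$ is an infinite regular cardinal and $\nu^+<\kappa$, then $I[\kappa]$ contains a stationary subset of $E^\kappa_\nu$.
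\end{fact}

Let $\lambda$ be singular, and let $\vec\lambda=\langle\lambda_i\mid i<\cf(\lambda)\rangle$ be an increasing sequence of regular cardinals with supremum $\lambda$. For $f,g\in\prod\vec\lambda$, write $f<^ig$ if $f(j)<g(j)$ for all $j\ge i$, and $f<^*g$ if $f<^ig$ for some $i<\cf(\lambda)$. A \emph{scale} is a $<^*$-increasing and cofinal sequence $\langle f_\beta\mid\beta<\lambda^+\rangle$ in $\prod\vec\lambda$. A point $\alpha<\lambda^+$ is \emph{very good} for the scale if, for some $i<\cf(\lambda)$, the scale is $<^i$-increasing on a club in $\alpha$.

\begin{fact}[Shelah \cite{Shg}]\label{scales}
For every singular $\lambda$, some such product $\prod\vec\lambda$ carries a scale.
\end{fact}

\section{Theorem~A}\label{secA}
Until the end of Lemma~\ref{main}, fix an infinite regular $\theta<\kappa$ and a sequence $\vec S=\langle S_i\mid i<\theta\rangle$ of subsets of $\kappa$. For each $\beta\in\acc(\kappa)$, choose a club $C_\beta$ in $\beta$ of order-type $\cf(\beta)$ such that, for all $i<\theta$,
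\begin{equation}\label{adapted}
\text{if }\cf(\beta)>\theta\text{ and }\beta\notin\Tr(S_i)\text{, then }C_\beta\cap S_i=\emptyset.
\end{equation}
This is possible because, when $\cf(\beta)>\theta$, the intersection of $\theta$ many clubs in $\beta$ is a club.

\begin{definition}
Suppose that $\alpha\in E^\kappa_{>\omega}$ and $B\s\acc(\alpha)$. For $\gamma,\epsilon<\alpha$, let
$$B(\gamma,\epsilon):=\{\beta\in B\mid\beta>\epsilon\text{ and }C_\beta\cap[\gamma,\epsilon)=\emptyset\}.$$
We say that $B$ \emph{jumps at $\gamma$} if $B(\gamma,\epsilon)$ is stationary in $\alpha$ for every $\epsilon<\alpha$.
\end{definition}

If $B$ jumps at $\gamma$, then it jumps at every larger ordinal below $\alpha$. The first lemma is a local form of the usual proof of Solovay's theorem.

\begin{lemma}\label{jump}
Suppose that $i<\theta$ and $\alpha\in\Tr(S_i)\cap E^\kappa_{>\theta}$. Then
$$B_i:=(S_i\cap\acc(\alpha))\setminus\Tr(S_i)$$
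is stationary in $\alpha$, and each of its stationary subsets jumps at some $\gamma<\alpha$.
\end{lemma}
\begin{proof}
Given a club $d$ in $\alpha$, let $\beta:=\min(S_i\cap\acc(d))$. Either $\cf(\beta)=\omega$, or $\acc(d)\cap\beta$ is a club in $\beta$ disjoint from $S_i$. So $\beta\in B_i\cap d$, and $B_i$ is stationary.

Suppose that some stationary $B\s B_i$ jumps nowhere. Fix a club $e$ in $\alpha$ of order-type $\cf(\alpha)$. For each $\gamma\in e$, pick $\epsilon_\gamma<\alpha$ and a club $d_\gamma$ in $\alpha$ such that $\min(d_\gamma)>\epsilon_\gamma$ and $d_\gamma\cap B(\gamma,\epsilon_\gamma)=\emptyset$. The diagonal intersection
$$D:=\{\delta\in\acc(e)\mid\delta\in d_\gamma\text{ for all }\gamma\in e\cap\delta\}$$
is a club in $\alpha$. Let $\beta\in B\cap D$ and $\delta\in D\cap\beta$. For every $\gamma\in e\cap\delta$, the set $C_\beta$ meets $[\gamma,\epsilon_\gamma)$, and $\epsilon_\gamma<\delta$. As $C_\beta$ is closed, $\delta\in C_\beta$. Thus $D\cap\beta\s C_\beta$ for every $\beta\in B\cap D$.

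Take $\beta\in B\cap D$ so large that $D\cap\beta$ meets $S_i$ and has order-type greater than $\theta$. Then $\cf(\beta)=\otp(C_\beta)>\theta$ and $C_\beta\cap S_i\neq\emptyset$. Since $\beta\notin\Tr(S_i)$, this contradicts~\eqref{adapted}.
\end{proof}

For $\gamma<\kappa$, $\eta\in E^\kappa_\theta$ and $\beta\in\acc(\kappa)$, define a subset of $\theta$ by
$$u_{\gamma,\eta}(\beta):=\{\otp(C_\eta\cap\xi)\mid\xi\in C_\beta\cap[\gamma,\eta)\}.$$
This set lists the gaps of $C_\eta$ that $C_\beta$ visits from $\gamma$ on. Its definition does not mention a reflection point. The next lemma is the core of the proof.

\begin{lemma}\label{main}
Suppose that $\alpha\in E^\kappa_{>\theta}\cap\bigcap_{i<\theta}\Tr(S_i)$. Then there are $\gamma<\alpha$, $\eta\in E^\alpha_\theta$ and a cofinal $I\s\theta$ such that, for every $i<\theta$ and every finite $u\s I$, the set
$$\{\beta\in S_i\cap\acc(\alpha)\mid u_{\gamma,\eta}(\beta)=u\}$$
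is stationary in $\alpha$.
\end{lemma}
\begin{proof}
Let $\langle B_i\mid i<\theta\rangle$ be given by Lemma~\ref{jump}. As $\cf(\alpha)>\theta$, there is $\gamma<\alpha$ at which all of these sets jump. Fix a club $e$ in $\alpha$ of order-type $\cf(\alpha)$.

For each $i<\theta$, by recursion on the length of $t\in{}^{<\omega}e$, we define a stationary $B_i^t\s B_i$ and an ordinal $b_i^t<\alpha$ at which $B_i^t$ jumps. Let $B_i^\emptyset:=B_i$ and $b_i^\emptyset:=\gamma$. Given $t$ and $a\in e$, the set $B_i^t(b_i^t,a)$ is stationary, and the map $\beta\mapsto\min(C_\beta\setminus a)$ is regressive on it. Let $B_i^{t\cat a}$ be a stationary subset on which this map is bounded below $\alpha$. By Lemma~\ref{jump}, we may let $b_i^{t\cat a}<\alpha$ be a strict upper bound for its values there that is so large that $B_i^{t\cat a}$ jumps at it. Thus, every $\beta\in B_i^{t\cat a}$ satisfies
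\begin{equation}\label{step}
\beta\in B_i^t,\qquad C_\beta\cap[b_i^t,a)=\emptyset,\qquad C_\beta\cap[a,b_i^{t\cat a})\neq\emptyset.
\end{equation}

Since $\theta<\cf(\alpha)$, and the proper initial segments of $e$ have size less than $\cf(\alpha)$, the following set is a club in $\alpha$:
$$D:=\{\delta\in\acc(e)\mid b_i^t<\delta\text{ for all }i<\theta\text{ and }t\in{}^{<\omega}(e\cap\delta)\}.$$
In particular, $\gamma<\min(D)$. The set $\Delta:=D\cap E^\alpha_\theta$ is stationary in $\alpha$, so we may pick $\eta\in\acc^+(\Delta)$ of cofinality $\theta$. Put
$$I:=\{\otp(C_\eta\cap\delta)\mid\delta\in\Delta\cap\eta\}.$$
As $\otp(C_\eta)=\theta$, this is a cofinal subset of $\theta$. Moreover, for every $\delta\in\Delta\cap\eta$, we have $\otp(C_\eta\cap\delta)<\theta=\cf(\delta)$, and hence $\sup(C_\eta\cap\delta)<\delta$.

Now let $i<\theta$, and let $u=\{j_0<\dots<j_{k-1}\}$ be a finite subset of $I$. For each $l<k$, pick $\delta_l\in\Delta\cap\eta$ with $\otp(C_\eta\cap\delta_l)=j_l$, so that $\delta_0<\dots<\delta_{k-1}$. Then pick $a_l\in e\cap\delta_l$ above $\gamma$, above $\sup(C_\eta\cap\delta_l)$, and above $\delta_{l-1}$ if $l>0$. Let $t:=\langle a_l\mid l<k\rangle$, and let $b_l:=b_i^{t\restriction l}$ for $l\le k$. By the definition of $D$,
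$$\gamma=b_0<a_0<b_1<\delta_0<a_1<b_2<\delta_1<\dots<a_{k-1}<b_k<\delta_{k-1}<\eta.$$

The set $B_i^t(b_k,\eta)$ is a stationary subset of $S_i\cap\acc(\alpha)$. Let $\beta$ be any of its elements. By~\eqref{step}, $C_\beta\cap[\gamma,\eta)$ is covered by the intervals $[a_l,b_{l+1})$ for $l<k$, and it meets each of them. For $\xi\in[a_l,b_{l+1})$, we have $C_\eta\cap\xi=C_\eta\cap\delta_l$, which has order-type $j_l$. Therefore $u_{\gamma,\eta}(\beta)=u$.
\end{proof}

\begin{theorem}\label{refine}
Suppose:
\begin{itemize}
\item $\theta<\kappa$ are infinite regular cardinals;
\item $\langle S_i\mid i<\theta\rangle$ is a sequence of subsets of $\kappa$;
\item $T\s E^\kappa_{>\theta}\cap\bigcap_{i<\theta}\Tr(S_i)$ is stationary;
\item one of the Clauses (1)--(4) of Theorem~A holds.
\end{itemize}
Then there is $h:\kappa\to\theta$ such that $T\cap\bigcap_{i<\theta}\Tr(S_i\cap h^{-1}\{i\})$ is stationary.
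\end{theorem}
\begin{proof}
Choose $\langle C_\beta\mid\beta\in\acc(\kappa)\rangle$ as at the beginning of the section.

\medskip
\underline{Case 1.} Suppose that Clause~(1) or Clause~(4) holds. Then there is a family $\mathcal F$ of fewer than $\kappa$ functions from $[\theta]^{<\omega}$ to $\theta$ such that, for every cofinal $I\s\theta$, some member of $\mathcal F$ maps $[I]^{<\omega}$ onto $\theta$. Under Clause~(1) a single J\'onsson function suffices, and under Clause~(4) we take all functions.

For each $\alpha\in T$, let $\gamma_\alpha,\eta_\alpha,I_\alpha$ be given by Lemma~\ref{main}, and pick $F_\alpha\in\mathcal F$ that maps $[I_\alpha]^{<\omega}$ onto $\theta$. By Fodor's lemma, $(\gamma_\alpha,\eta_\alpha,F_\alpha)$ has a constant value $(\gamma,\eta,F)$ on a stationary $T'\s T$. Define
$$h(\beta):=\begin{cases}F(u_{\gamma,\eta}(\beta)),&\text{if }\beta\in\acc(\kappa)\text{ and }u_{\gamma,\eta}(\beta)\text{ is finite};\\0,&\text{otherwise}.\end{cases}$$
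Given $\alpha\in T'$ and $i<\theta$, pick a finite $u\s I_\alpha$ with $F(u)=i$. The stationary subset of $\alpha$ that Lemma~\ref{main} provides for $i$ and $u$ is contained in $S_i\cap h^{-1}\{i\}$.

\medskip
\underline{Case 2.} Suppose that Clause~(2) holds. By Fact~\ref{rect}, $\theta^+$ is not J\'onsson. Put $S_i:=S_0$ for $\theta\le i<\theta^+$, and apply Case~1 to $\theta^+$, $\langle S_i\mid i<\theta^+\rangle$ and $T\cap E^\kappa_{>\theta^+}$. In the resulting function, replace every value that is not below $\theta$ by $0$.

\medskip
\underline{Case 3.} Suppose that Clause~(3) holds and Clause~(2) fails. Shrinking $T$, we may assume that $T\s E^\kappa_{\theta^+}$, and that $\langle a_\xi\mid\xi<\kappa\rangle$ and $\langle A_\alpha\mid\alpha\in T\rangle$ witness that $T\in I[\kappa]$. Let $c$ be given by Fact~\ref{rect}. For $\gamma<\beta$ with $\beta\in\acc(\kappa)$, write $m_\gamma(\beta):=\min(C_\beta\setminus\gamma)$.

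\begin{claim}
Let $\alpha\in T$. There are $\gamma,\xi<\alpha$ and $\zeta<\theta^+$ such that, for every $i<\theta$, stationarily many $\beta\in S_i\cap\alpha$ satisfy $c(\zeta,\otp(a_\xi\cap m_\gamma(\beta)))=i$.
\end{claim}
\begin{proof}
Fix $\gamma<\alpha$ at which all the sets $B_i$ of Lemma~\ref{jump} jump. Let $x_i$ be the set of $j<\theta^+$ for which
$$B_{i,j}:=\{\beta\in B_i\mid\beta>\gamma\text{ and }\otp(A_\alpha\cap m_\gamma(\beta))=j\}$$
is stationary in $\alpha$.

Let $\epsilon\in(\gamma,\alpha)$. On the stationary set $B_i(\gamma,\epsilon)$, the map $m_\gamma$ is regressive and its values are at least $\epsilon$. On a stationary subset it is bounded, and there $\otp(A_\alpha\cap m_\gamma(\beta))$ takes at most $\theta$ values. One of these values belongs to $x_i$, and it is at least $\otp(A_\alpha\cap\epsilon)$. Hence $x_i$ is cofinal in $\theta^+$.

By Corollary~\ref{onto}, there are $\zeta<\theta^+$ and $j_i\in x_i\setminus(\zeta+1)$ with $c(\zeta,j_i)=i$ for all $i<\theta$. Pick $\xi<\alpha$ such that $a_\xi$ is an initial segment of $A_\alpha$ whose order-type exceeds every $j_i$. For $\beta\in B_{i,j_i}$, we have $a_\xi\cap m_\gamma(\beta)=A_\alpha\cap m_\gamma(\beta)$, and this set has order-type $j_i$.
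\end{proof}

By Fodor's lemma, a single triple $(\gamma,\xi,\zeta)$ works for stationarily many $\alpha\in T$. Let $h(\beta):=c(\zeta,\otp(a_\xi\cap m_\gamma(\beta)))$ whenever this is defined and less than $\theta$, and let $h(\beta):=0$ otherwise.
\end{proof}

Theorem~A and its corollary now follow.

\begin{proof}[Proof of Theorem~A]
Apply Theorem~\ref{refine} with $S_i:=S$ for all $i<\theta$. The required partition is $\langle S\cap h^{-1}\{i\}\mid i<\theta\rangle$.
\end{proof}

\begin{proof}[Proof of the Corollary]
(1) Apply Theorem~A(1) with $\theta=\aleph_0$.

(2) By Fact~\ref{approach}, some stationary $T\s E^\kappa_{\theta^+}$ is in $I[\kappa]$. As $T\s\Tr(E^\kappa_\mu)$, Theorem~A(3) applies.

(3) The cardinal $\theta^{++}$ is the successor of a regular cardinal, so Theorem~A(1) gives $\Pi(S,\theta^{++},T)$. Now merge pieces.
\end{proof}

Levine and Rinot used their theorem to show that every product that carries a scale also carries one that is not very good. Lemma~\ref{main} lets us place the failure inside any prescribed stationary set. The way of altering the scale is due to Cummings and Foreman \cite{CF}; see \cite[Proposition~2.5]{LR}.

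\begin{cor}
Suppose that $\lambda$ is singular, $\prod\vec\lambda$ carries a scale, and $T\s E^{\lambda^+}_{>\cf(\lambda)}$ is stationary. Then $\prod\vec\lambda$ carries a scale for which stationarily many points of $T$ are not very good.
\end{cor}
\begin{proof}
Let $\langle f_\beta\mid\beta<\lambda^+\rangle$ be a scale in $\prod\vec\lambda$. Apply Lemma~\ref{main} to each $\alpha\in T$, with $\kappa:=\lambda^+$, $\theta:=\cf(\lambda)$ and $S_i:=\lambda^+$ for all $i$. We obtain $\gamma_\alpha,\eta_\alpha,I_\alpha$, and $(\gamma_\alpha,\eta_\alpha)$ has a constant value $(\gamma,\eta)$ on a stationary $T'\s T$. Let $g_\beta(j):=0$ if $\beta\in\acc(\lambda^+)$ and $u_{\gamma,\eta}(\beta)=\{j\}$, and let $g_\beta(j):=f_\beta(j)$ otherwise. At most one value of each $f_\beta$ has changed, so $\langle g_\beta\mid\beta<\lambda^+\rangle$ is a scale.

Let $\alpha\in T'$ and $i<\cf(\lambda)$, and pick $j\in I_\alpha\setminus i$. Every club in $\alpha$ contains two ordinals $\beta<\beta'$ with $g_\beta(j)=0=g_{\beta'}(j)$. So $\alpha$ is not very good.
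\end{proof}

The last result of this section concerns reflection points of cofinality exactly $\theta$. It extends (ii) to singular $\lambda$, as long as $\theta<\cf(\lambda)$.

\begin{prop}\label{smallcof}
Suppose that $\lambda$ is singular, $\mu<\theta<\cf(\lambda)$ are infinite regular cardinals, and $T\s E^{\lambda^+}_\theta$ is stationary. Then $\Pi(E^{\lambda^+}_\mu,\theta,T)$ holds.
\end{prop}
\begin{proof}
By Fact~\ref{scales}, fix a scale $\langle f_\xi\mid\xi<\lambda^+\rangle$. For $\beta\in E^{\lambda^+}_\mu$, fix a cofinal $y_\beta\s\beta$ of order-type $\mu$, and let $\varphi_i(\beta):=\sup\{f_\xi(i)\mid\xi\in y_\beta\}$ for $i<\cf(\lambda)$.

Let $\alpha\in T$, and fix a club $e$ in $\alpha$ of order-type $\theta$. The set $A:=e\cup\bigcup\{y_\beta\mid\beta\in e\cap E^\alpha_\mu\}$ has size less than $\cf(\lambda)$. So, for some $i<\cf(\lambda)$, the map $\xi\mapsto f_\xi(i)$ is strictly increasing on $A$. For $\beta\in\acc(e)$, put $\rho_\alpha(\beta):=\sup\{f_\xi(i)\mid\xi\in e\cap\beta\}$. The map $\rho_\alpha$ is strictly increasing and continuous, and it preserves cofinalities. Its image is a club in some $\zeta<\lambda$ of cofinality $\theta$. It agrees with $\varphi_i$ on $\acc(e)\cap E^\alpha_\mu$, since for $\beta$ in this set both $y_\beta$ and $e\cap\beta$ are cofinal in $A\cap\beta$.

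The same pair $(i,\zeta)$ is obtained for all $\alpha$ in some stationary $T'\s T$. By Solovay's theorem, there is $g:\zeta\to\theta$ such that each fibre of $g$ meets $E^\zeta_\mu$ in a stationary subset of $\zeta$. For $\beta\in E^{\lambda^+}_\mu$, let $h(\beta):=g(\varphi_i(\beta))$ if $\varphi_i(\beta)<\zeta$, and let $h(\beta):=0$ otherwise. For $\alpha\in T'$ and $\tau<\theta$, the set $h^{-1}\{\tau\}$ contains $\rho_\alpha^{-1}[g^{-1}\{\tau\}\cap E^\zeta_\mu]$, which is stationary in $\alpha$.
\end{proof}

\section{Theorem~B}
The model is obtained by iterated club shooting, as in \cite{Mag}. For each $h:\omega_2\to\omega_1$, we shoot a club that avoids the common reflection points of the fibres of $h$. The main task is to show that this iteration adds no $\omega_1$-sequences. Martin's Maximum ($\mm$) is used for that, in the following form.

\begin{fact}[\cite{FMS}; {\cite[proof of Theorem~2.53]{Woo}}]\label{mm}
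$\mm$ is consistent relative to a supercompact cardinal, and it implies $2^{\aleph_1}=\aleph_2$. It also implies the following. Suppose that a poset $\mathbb Q$ preserves stationary subsets of $\omega_1$, that $\chi$ is a sufficiently large regular cardinal, and that $x\in H_\chi$. Then there are $N\prec H_\chi$ of size $\aleph_1$ with $\omega_1\cup\{\mathbb Q,x\}\s N$, and a filter $K$ on $\mathbb Q\cap N$ that meets every dense subset of $\mathbb Q$ belonging to $N$.
\end{fact}

Larson \cite{Lar} showed that, consistently, for any $\aleph_1$ many functions from $\omega_1$ to $\omega_1$ there is a stationary set on which each of them omits a value (see \cite[\S1]{IR1}). We need a related statement, with a club in place of a stationary set, and with control over which stationary sets survive. The proof uses Todorcevic's method of models as side conditions \cite{Tod84}.

\begin{definition}
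Let $\vec g=\langle g_\eta\mid\eta<\omega_1\rangle$ be a sequence of functions from $\omega_1$ to $\omega_1$. For a finite $a\s\omega_1\times\omega_1$, let
$$Z(a):=\{\delta<\omega_1\mid g_\eta(\delta)\neq\tau\text{ for all }(\eta,\tau)\in a\}.$$
A set $B\s\omega_1$ is \emph{$\vec g$-large} if $B\cap Z(a)$ is stationary whenever $Z(a)$ is stationary.
\end{definition}

\begin{lemma}\label{omit}
For every such $\vec g$, there is a poset $\mathbb R$ that preserves $\omega_1$ and the stationarity of every $\vec g$-large set, and forces that each $g_\eta$ omits some value $\tau<\omega_1$ on a club.
\end{lemma}
\begin{proof}
For a countable model $N$, write $\delta_N:=N\cap\omega_1$. Let $\mathbb R_0$ consist of all finite sets $p=\{(N_l,\eta_l)\mid l<k\}$ such that:
\begin{itemize}
\item each $N_l$ is a countable elementary submodel of $H_{\omega_2}$, with $\vec g\in N_l$ and $\eta_l<\delta_{N_l}$;
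\item for all $l<m<k$, $N_l\in N_m$ and $g_{\eta_l}(\delta_{N_m})\neq\delta_{N_l}$.
\end{itemize}
The ordering is reverse inclusion. Put $a_p:=\{(\eta,\delta_N)\mid(N,\eta)\in p\}$.

\begin{claim}\label{positive}
For every $p\in\mathbb R_0$, $Z(a_p)$ is stationary.
\end{claim}
\begin{proof}
We use induction on $|p|$, the case $p=\emptyset$ being trivial. Let $(N,\eta)$ be the top pair of $p$, and let $Z:=Z(a_{p\setminus\{(N,\eta)\}})$. Then $Z\in N$, and $Z$ is stationary by the induction hypothesis. There is at most one $\tau$ for which $Z\setminus g_\eta^{-1}\{\tau\}$ is nonstationary, since any two sets of this form cover $Z$. If such a $\tau$ exists, then it belongs to $N$, and so it differs from $\delta_N$. Thus $Z(a_p)=Z\setminus g_\eta^{-1}\{\delta_N\}$ is stationary.
\end{proof}

\begin{claim}\label{generic}
Suppose that $\chi$ is a large regular cardinal, $M\prec H_\chi$ is countable, and $\vec g,\mathbb R_0\in M$. Then every condition that contains a pair of the form $(M\cap H_{\omega_2},\eta)$ is $(M,\mathbb R_0)$-generic.
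\end{claim}
\begin{proof}
Let $D\in M$ be dense open, and let $r\in D$ contain such a pair. We must find an element of $D\cap M$ compatible with $r$. Let $\bar r:=r\cap M$, and list $r\setminus\bar r$ in increasing order as $\{(N_l,\eta_l)\mid l<k\}$. Then $N_0=M\cap H_{\omega_2}$.

Let $U_k$ be the set of all sequences $\langle\eta'_0,\delta_{N'_0},\dots,\eta'_{k-1},\delta_{N'_{k-1}}\rangle$ such that $\bar r\cup\{(N'_l,\eta'_l)\mid l<k\}$ is in $D$, where $N'_0\in\dots\in N'_{k-1}$ lie above the models of $\bar r$. By downward recursion on $l<k$, let $U_l$ be the set of all $t\in{}^{2l}\omega_1$ such that, for some $\eta'<\omega_1$,
$$\{\delta<\omega_1\mid t\cat\langle\eta',\delta\rangle\in U_{l+1}\}\text{ is uncountable}.$$
All of the sets $U_l$ belong to $M\cap H_{\omega_2}=N_0$, and hence to every $N_m$.

Let $t^*:=\langle\eta_0,\delta_{N_0},\dots,\eta_{k-1},\delta_{N_{k-1}}\rangle$, so that $t^*\in U_k$. Suppose that $l<k$ and $t^*\restriction(2l+2)\in U_{l+1}$. The set $\{\delta\mid(t^*\restriction2l)\cat\langle\eta_l,\delta\rangle\in U_{l+1}\}$ belongs to $N_l$ and contains $\delta_{N_l}$, so it is uncountable. Hence $t^*\restriction2l\in U_l$. It follows that $\emptyset\in U_0$.

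We now build an element of $U_k\cap M$. Given $t\in U_l\cap M$ with $l<k$, pick a witness $\eta'_l\in M$. Infinitely many $\delta\in M$ satisfy $t\cat\langle\eta'_l,\delta\rangle\in U_{l+1}$. Choose one of them, $\delta'_l$, outside the finite set $\{g_{\eta'_l}(\delta_{N_m})\mid m<k\}$.

By elementarity, the sequence obtained after $k$ steps arises from a condition $r'=\bar r\cup\{(N'_l,\eta'_l)\mid l<k\}$ in $D\cap M$. For all $l,m<k$, we have $N'_l\in N_0\s N_m$ and $g_{\eta'_l}(\delta_{N_m})\neq\delta'_l=\delta_{N'_l}$. So $r\cup r'$ is a condition.
\end{proof}

Let $\dot X$ name the set of all $\delta_N$ such that $N$ occurs in a condition of the generic filter. Suppose that $B$ is $\vec g$-large, $p\in\mathbb R_0$, $\eta<\omega_1$, and $x\in H_\chi$. By Claim~\ref{positive}, there is a countable $M\prec H_\chi$ containing $\vec g,\mathbb R_0,p,\eta,x$ with $\delta_M\in B\cap Z(a_p)$. Then $p\cup\{(M\cap H_{\omega_2},\eta)\}$ is a condition. It forces $\delta_M\in\dot X$, and it is $(M,\mathbb R_0)$-generic by Claim~\ref{generic}. This has three consequences.
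\begin{itemize}
\item Taking $B=\omega_1$ and letting $x$ name a function from $\omega$ to $\omega_1$, we see that $\omega_1$ is preserved.
\item Letting $x$ name a club, we see that $B\cap\dot X$ is forced to be stationary.
\item For every $\eta<\omega_1$, some pair $(N,\eta)$ occurs in a condition of the generic filter. By the definition of $\mathbb R_0$, $g_\eta$ omits the value $\delta_N$ on $X\setminus(\delta_N+1)$.
\end{itemize}
Finally, let $\mathbb R$ be $\mathbb R_0$ followed by the poset of countable closed subsets of $X$, ordered by end-extension. The second step adds a club contained in $X$, and it preserves $\omega_1$ and all stationary subsets of $X$ \cite{BHK}.
\end{proof}

We also need the following well-known observation.

\begin{lemma}\label{mutual}
If $B\s\omega_1$ and $Y\s E^{\omega_2}_\omega$ are stationary, then the set
$$\{y\in[\omega_2]^{\aleph_0}\mid y\cap\omega_1\in B\text{ and }\sup(y)\in Y\}$$
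is stationary in $[\omega_2]^{\aleph_0}$.
\end{lemma}
\begin{proof}
Given $F:[\omega_2]^{<\omega}\to\omega_2$, pick $\beta\in Y$ above $\omega_1$ that is closed under $F$. Write $\beta$ as the union of a continuous increasing chain $\langle y_i\mid i<\omega_1\rangle$ of countable sets, each cofinal in $\beta$ and closed under $F$. For club many $i$ we have $y_i\cap\omega_1=i$, and one such $i$ belongs to $B$.
\end{proof}

\begin{theorem}\label{iteration}
Assume $\mm$. There is a poset that adds no $\omega_1$-sequences of ordinals and forces that $\bigcap_{\tau<\omega_1}\Tr(h^{-1}\{\tau\})$ is nonstationary for every $h:\omega_2\to\omega_1$.
\end{theorem}
\begin{proof}
In this proof, $\omega_2$ always stands for $\omega_2^V$. Let $\lambda:=2^{\aleph_2}$. By recursion, we define posets $\mathbb P_\xi$ for $\xi\le\lambda$. For each $\xi<\lambda$, we also choose a $\mathbb P_\xi$-name $\dot h_\xi$ for a function from $\omega_2$ to $\omega_1$, and let $\dot T_\xi$ be a $\mathbb P_\xi$-name for $\bigcap_{\tau<\omega_1}\Tr(\dot h_\xi^{-1}\{\tau\})$.

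A condition of $\mathbb P_\xi$ is a function $p$, whose domain is a subset of $\xi$ of size at most $\aleph_1$, such that for every $\zeta\in\dom(p)$:
\begin{itemize}
\item $p(\zeta)$ is a closed bounded subset of $\omega_2$;
\item $p\restriction\zeta\in\mathbb P_\zeta$, and $p\restriction\zeta$ forces that $p(\zeta)\cap\dot T_\zeta=\emptyset$.
\end{itemize}
We let $q\le p$ if $\dom(q)\supseteq\dom(p)$ and $q(\zeta)$ end-extends $p(\zeta)$ for all $\zeta\in\dom(p)$. For $\zeta<\xi$, $\mathbb P_\zeta$ is a complete suborder of $\mathbb P_\xi$, with restriction as the projection. The following hold for any choice of the names.
\begin{itemize}
\item[(a)] $\mathbb P_\xi$ is $\sigma$-closed, and so is its quotient by a generic filter for $\mathbb P_\zeta$. Indeed, given a descending $\omega$-sequence, take unions coordinatewise and close them. The points added have countable cofinality, so the result is a condition, and it is the greatest lower bound. The assertion about quotients follows, because a generic filter for a $\sigma$-closed poset contains a lower bound for each of its descending $\omega$-sequences.
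\item[(b)] For $\zeta<\xi$ and $\beta<\omega_2$, densely many $p\in\mathbb P_\xi$ have an element above $\beta$ in $p(\zeta)$. Indeed, a successor ordinal can always be added on top.
\item[(c)] $\mathbb P_\xi$ has size at most $\lambda$ and satisfies the $\aleph_3$-cc. Indeed, as $2^{\aleph_1}=\aleph_2$, the $\Delta$-system lemma gives, among any $\aleph_3$ conditions, two that agree on their common domain. Their union extends both.
\end{itemize}
Since $\lambda^{\aleph_2}=\lambda$ and $\cf(\lambda)>\aleph_2$, (c) allows the usual bookkeeping. We thus choose the names so that every function from $\omega_2$ to $\omega_1$ in the $\mathbb P_\lambda$-extension is named by some $\dot h_\zeta$.

We prove by induction on $\xi\le\lambda$ that the intersection of $\aleph_1$ many dense open subsets of $\mathbb P_\xi$ is dense. The case $\xi=0$ is trivial. Fix $\xi>0$, and assume the statement for all $\zeta<\xi$.

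\begin{claim}\label{ssp}
There is a poset $\mathbb Q=\mathbb P_\xi*\dot{\mathbb S}$ that preserves stationary subsets of $\omega_1$ and forces the following. For every $\zeta<\xi$, there are $\tau<\omega_1$ and a strictly increasing, continuous and cofinal $\sigma:\omega_1\to\omega_2$ such that $h_\zeta\circ\sigma$ omits the value $\tau$.
\end{claim}
\begin{proof}
Let $G$ be $\mathbb P_\xi$-generic, write $G_\zeta:=G\cap\mathbb P_\zeta$, and let $W$ be an extension of $V[G]$ by $\col(\omega_1,\lambda)$. By (a), $W$ is a $\sigma$-closed extension of $V[G_\zeta]$ for every $\zeta\le\xi$. In particular, $\omega_2$ has cofinality $\omega_1$ in $W$. Working in $W$, fix:
\begin{itemize}
\item a surjection $\eta\mapsto\zeta_\eta$ from $\omega_1$ onto $\xi$;
\item a strictly increasing, continuous and cofinal map $\pi:\omega_1\to\omega_2$;
\item a continuous increasing chain $\langle y_i\mid i<\omega_1\rangle$ of countable sets with union $\omega_2$.
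\end{itemize}
Let $g_\eta:=h_{\zeta_\eta}\circ\pi$. We show that every stationary $B\s\omega_1$ of $V$ is $\vec g$-large in $W$.

Suppose that $a$ is finite and $Z(a)$ is stationary in $W$. Pick $\zeta<\xi$ such that $\zeta_\eta\le\zeta$ for all $(\eta,\tau)\in a$. Then
$$Y:=\{\beta\in E^{\omega_2}_\omega\mid h_{\zeta_\eta}(\beta)\neq\tau\text{ for all }(\eta,\tau)\in a\}$$
belongs to $V[G_\zeta]$. For nonzero limit $i<\omega_1$, we have $i\in Z(a)$ iff $\pi(i)\in Y$. As $\pi$ pulls clubs back to clubs, $Y$ is stationary in $V[G_\zeta]$. By the induction hypothesis, $\omega_2$ is still the second uncountable cardinal of $V[G_\zeta]$, and $B$ is still stationary there. So, by Lemma~\ref{mutual},
$$\Sigma:=\{y\in[\omega_2]^{\aleph_0}\mid y\cap\omega_1\in B\text{ and }\sup(y)\in Y\}$$
is stationary in $V[G_\zeta]$. It remains stationary in $W$, since $\sigma$-closed forcing is proper. Thus $y_i\in\Sigma$ for stationarily many $i$. For club many $i$, $y_i\cap\omega_1=i$ and $\sup(y_i)=\pi(i)$. Hence $B\cap Z(a)$ is stationary.

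Let $\dot{\mathbb S}$ name $\col(\omega_1,\lambda)$ followed by the poset that Lemma~\ref{omit} provides for $\vec g$. Then $\mathbb Q$ preserves stationary subsets of $\omega_1$. For $\zeta=\zeta_\eta$, the map $\sigma$ is the composition of $\pi$ with the increasing enumeration of a club on which $g_\eta$ omits a value.
\end{proof}

Now let $p\in\mathbb P_\xi$, and let $\vec D=\langle D_i\mid i<\omega_1\rangle$ be a sequence of dense open subsets of $\mathbb P_\xi$. Apply Fact~\ref{mm} to the part of $\mathbb Q$ below $p$, obtaining $N$ and $K$, where $N$ contains $p$, $\vec D$, the iteration up to $\xi$ and its names. Then $\alpha:=N\cap\omega_2$ is an ordinal below $\omega_2$. Let $H$ be the set of first coordinates of elements of $K$. It is a directed subset of $\mathbb P_\xi\cap N$, its elements extend $p$, and it meets every dense subset of $\mathbb P_\xi$ that belongs to $N$.

For $\zeta\in N\cap\xi$, define $\bar h_\zeta:\alpha\to\omega_1$ by letting $\bar h_\zeta(\beta)$ be the value that $r\restriction\zeta$ forces for $\dot h_\zeta(\beta)$, for any $r\in H$ such that $r\restriction\zeta$ decides it.

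\begin{claim}\label{reflect}
For every $\zeta\in N\cap\xi$, $\bar h_\zeta$ omits some value $\tau<\omega_1$ on a club in $\alpha$.
\end{claim}
\begin{proof}
Pick names $\dot\tau,\dot\sigma\in N$ for the objects that Claim~\ref{ssp} gives for $\zeta$. Elements of $K$ decide $\dot\tau$ and each $\dot\sigma(i)$, and the values decided lie in $N$. This yields $\tau<\omega_1$ and a strictly increasing $\sigma:\omega_1\to\alpha$.

For $\beta<\alpha$, some element of $K$ forces $\dot\sigma(j)>\beta$ for a specific $j<\omega_1$, so $\sigma$ is cofinal in $\alpha$. Likewise, if $i$ is a nonzero limit ordinal and $\beta<\sigma(i)$, then some element of $K$ forces $\dot\sigma(j)>\beta$ for a specific $j<i$, so $\sigma$ is continuous. Finally, for each $i<\omega_1$, a single element of $K$ forces $\dot\tau=\tau$, $\dot\sigma(i)=\sigma(i)$ and $\dot h_\zeta(\sigma(i))=\bar h_\zeta(\sigma(i))$. Therefore $\bar h_\zeta(\sigma(i))\neq\tau$.
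\end{proof}

Define a function $q$ with domain $N\cap\xi$ by
$$q(\zeta):=\{\alpha\}\cup\bigcup\{r(\zeta)\mid r\in H\text{ and }\zeta\in\dom(r)\}.$$
By (b) and the directedness of $H$, $q(\zeta)\cap\alpha$ is a club in $\alpha$ that end-extends each $r(\zeta)$. Also, $\dom(r)\s N$ for every $r\in H$, since $\omega_1\s N$.

We check by induction on $\zeta\le\xi$ that $q\restriction\zeta\in\mathbb P_\zeta$. Suppose that $\zeta\in\dom(q)$ and $q\restriction\zeta\in\mathbb P_\zeta$. Then $q\restriction\zeta$ extends $r\restriction\zeta$ for every $r\in H$. So it forces that $q(\zeta)\cap\alpha$ is disjoint from $\dot T_\zeta$, and that $\dot h_\zeta\restriction\alpha=\bar h_\zeta$. By Claim~\ref{reflect}, it also forces $\alpha\notin\dot T_\zeta$. This is all that the definition of a condition requires.

Thus $q\in\mathbb P_\xi$, and $q$ extends every element of $H$. In particular, $q\le p$ and $q\in\bigcap_{i<\omega_1}D_i$. This completes the induction on $\xi$.

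Finally, let $G$ be $\mathbb P_\lambda$-generic. Then $V[G]$ has no new $\omega_1$-sequences of ordinals, so $\omega_1$ and $\omega_2$ are preserved. Every $h:\omega_2\to\omega_1$ in $V[G]$ equals $h_\zeta$ for some $\zeta<\lambda$. By (b), $\bigcup\{p(\zeta)\mid p\in G,\ \zeta\in\dom(p)\}$ is a club in $\omega_2$, and it is disjoint from $T_\zeta$. As nonstationarity is upwards absolute, $T_\zeta$ contains $\bigcap_{\tau<\omega_1}\Tr(h^{-1}\{\tau\})$ as computed in $V[G]$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Work in the extension given by Theorem~\ref{iteration}. For pairwise disjoint subsets $\langle S_i\mid i<\omega_1\rangle$ of $\omega_2$, pick $h:\omega_2\to\omega_1$ that takes the value $i$ on $S_i$ for every $i$. Then $\bigcap_{i<\omega_1}\Tr(S_i)\s\bigcap_{i<\omega_1}\Tr(h^{-1}\{i\})$, and the latter set is nonstationary.
\end{proof}

\begin{remark}\label{open}
We have not settled the following.
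\begin{enumerate}
\item Does Theorem~A hold without Clauses (1)--(4)? A counterexample needs a regular J\'onsson cardinal $\theta$ with $2^\theta\ge\kappa$, and a stationary $T\s E^\kappa_{\theta^+}$ with no stationary subset in $I[\kappa]$.
\item For singular $\theta$, can $E^\kappa_{>\theta^{++}}$ be replaced by $E^\kappa_{>\theta}$ in Clause~(3) of the Corollary?
\item Does $\zfc$ prove $\Pi(E^{\lambda^+}_\mu,\theta,E^{\lambda^+}_\theta)$ for regular $\mu<\theta$ with $\cf(\lambda)\le\theta<\lambda$?
\end{enumerate}
\end{remark}

\end{document}
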